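\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},noitemsep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
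\newcommand{\st}{\mathrm s}\newcommand{\sst}{\mathrm{ss}}
\newcommand{\wt}{\widetilde}\newcommand{\db}{\bar\partial}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}

\title{Chern--Weil integrals on singular moduli spaces\\ and Kirwan's partial desingularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a moduli stack with strictly semistable points, cohomology classes are represented over the stable part by the Chern--Weil forms of a canonical metric. We prove that the integrals of these forms converge absolutely and equal the intersection numbers on Kirwan's partial desingularization. This holds for all GIT quotients of smooth projective varieties with a stable point, and for vector bundles of any rank and degree on a curve of genus at least two. The reason is that the canonical metric extends over the partial desingularization, continuously and smoothly in polar coordinates. We deduce a normal form for the K\"ahler metric of the moduli space and the rationality of its Chern numbers. The method also applies to degenerating Hermitian--Einstein and K\"ahler--Einstein metrics. In rank two we compute the difference from the Joyce pairing in closed form.
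\end{abstract}

\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge2$, and let $\cM^\sst_{r,d}$ be the rigidified stack of semistable bundles of rank $r$ and degree $d$ on $C$. For coprime $r$ and $d$ this is a projective manifold. Its intersection numbers, found by Witten \cite{Wit} and by Jeffrey and Kirwan \cite{JK}, are then integrals of differential forms.

Otherwise $\cM^\sst_{r,d}$ is an Artin stack whose stable part $\cM^\st_{r,d}$ is not compact. Bu and Kiem \cite{BK} call a linear functional on $\mathrm H^\bullet(\cM^\sst_{r,d})$ a \emph{generalized intersection pairing} if it agrees with integration on classes compactly supported in $\cM^\st_{r,d}$. One such functional is
\begin{equation}\label{eq-kirwan}
\xi\longmapsto\int_{\wt\cM^\sst_{r,d}}\rho^*\xi ,
\end{equation}
where $\rho:\wt\cM^\sst_{r,d}\to\cM^\sst_{r,d}$ is Kirwan's partial desingularization \cite{Kir,JKKW}. Three others come from parabolic bundles \cite{JK,JKKW}, from Mochizuki's stable pairs \cite{Moc}, and from Joyce's wall crossing theory \cite{Joy}. The four are compared in \cite{BK} and found to differ in general. The comparison does not say which of them, if any, is the integral over the moduli space.

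There is a candidate for that integral which involves no modification of the stack. By \cite{NS}, a stable bundle has a projectively flat Hermitian metric, unique up to scale. These metrics give a canonical connection on the universal projective bundle over $\cM^\st_{r,d}\times C$. Hence every polynomial $\xi$ in the Atiyah--Bott generators \cite{AB} has a canonical representative $\xi_{\mathrm{NS}}$, a closed form on $\cM^\st_{r,d}$, and one may try to form
\begin{equation}\label{eq-integral}
\int_{\cM^\st_{r,d}}\xi_{\mathrm{NS}} .
\end{equation}
The curvature is unbounded near the strictly semistable locus. So neither the convergence of \eqref{eq-integral} nor its cohomological nature is clear. The same issue arises for any GIT quotient, with the Kempf--Ness theorem in place of \cite{NS}.

\medskip
\noindent\textbf{Question.} Does \eqref{eq-integral} converge, and if so, what does it compute?
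\medskip

Questions of this kind were answered by Mumford \cite{Mum} for locally symmetric varieties, by Cattani, Kaplan and Schmid \cite{CKS} for Hodge bundles, and by Wolpert \cite{Wol} for moduli of curves. For singular quotients, the stratification and the symplectic desingularization are described in \cite{SL,MS}. The closest result that we know is due to Delarue, Ioos and Ramacher \cite{DIR}. They treat circle actions on symplectic manifolds, with a connection chosen to have a normal form near the singularities. They prove convergence, and under topological conditions they identify the regular term of their Riemann--Roch formula with an integral over the partial desingularization.

We answer the question for every reductive group and for the canonical connection. Call a function \emph{polar smooth} along a normal crossings divisor if it is continuous, and is $C^\infty$ in polar coordinates around the branches (Definition \ref{def-polar}).

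\begin{theorem*}[Theorems \ref{thm-git} and \ref{thm-bundles}]
Let $\cX$ be either $\cM^\sst_{r,d}$, or the stack $[X^\sst/G]$ of a linearized reductive group action on a smooth connected projective variety with $X^\st\ne\varnothing$. Let $\rho:\wt\cX\to\cX$ be its partial desingularization.
\begin{enumerate}
\item The Narasimhan--Seshadri metric, respectively the Kempf--Ness metric, extends from $\cX^\st$ to a nondegenerate polar smooth metric over $\wt\cX$.
\item The integral over $\cX^\st$ of the Chern--Weil form of a class $\xi\in\mathrm H^\bullet(\cX)$ converges absolutely and equals $\int_{\wt\cX}\rho^*\xi$. In particular, \eqref{eq-integral} equals \eqref{eq-kirwan}.
\item Near every point of $\wt\cX$ there are holomorphic orbifold coordinates $(u_0,z_1,u_1,\dots,z_l,u_l)$, with $z_j\in\CC$ and $u_j$ vector valued, in which the K\"ahler metric of $\cX^\st$ is quasi-isometric to
\[
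|du_0|^2+|dz_1|^2+|z_1|^2\Bigl(|du_1|^2+|dz_2|^2+|z_2|^2\bigl(\cdots+|z_l|^2|du_l|^2\bigr)\Bigr).
\]
The Chern numbers of this metric, including its Gauss--Bonnet integral, converge absolutely and are rational.
\end{enumerate}
\end{theorem*}

Part (i) has a converse: a generically stable arc in $X^\sst$ lifts to the partial desingularization exactly when the Kempf--Ness metric stays bounded along it (Corollary \ref{cor-arcs}). Thus Kirwan's blowups are detected by the metric. We obtain similar extension theorems for Hermitian--Einstein metrics over any compact K\"ahler manifold (Theorem \ref{thm-HE}) and for K\"ahler--Einstein metrics on Fano manifolds (Theorem \ref{thm-KE}). In both, the limiting object is nonsingular and may have a large automorphism group. This complements the uniform estimates of Pan and Trusiani \cite{PT}, which allow a singular limit with discrete automorphism group. We do not treat singular limits or virtual classes.

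The proof is an induction on a family of minimization problems. On a slice we remove from the K\"ahler potential its terms of order at most two that are constant on orbits, and we divide by the squared distance to the fixed locus. The result is a problem of the same kind in lower dimension, with one more parameter, and this step is exactly one of Kirwan's blowups. These blowups also appear in the work of Ib\'a\~nez N\'u\~nez \cite{Iba} on a different problem, the asymptotics of the gradient flow within a single orbit. Our passage from gauge theory to finite dimensions follows the method of \cite{Sze,BS}.

The other pairings do not compute \eqref{eq-integral}. For rank $2$ and trivial determinant, we show that the discrepancy is a multiple of a super Catalan number (Theorem \ref{thm-rank2}). For instance, in genus $3$ the form $c_2(\End\cE|_p)^3$ has integral $5$, while the Jeffrey--Kirwan, Mochizuki and Joyce pairings give $0$.

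\medskip

In \S\ref{sec-polar} we set up Chern--Weil theory for polar smooth metrics. In \S\ref{sec-kirwan} we describe partial desingularizations locally. The main induction and the case of GIT quotients are in \S\ref{sec-git}. Vector bundles are treated in \S\ref{sec-bundles} and Fano manifolds in \S\ref{sec-fano}. The rank $2$ computation is in \S\ref{sec-rank2}.

\medskip

We work over $\CC$. Throughout, $G$ is a reductive group and $K\subset G$ is a maximal compact subgroup. Integrals over Deligne--Mumford stacks are orbifold integrals.

\section{Chern--Weil theory with polar singularities}\label{sec-polar}

This section describes the singularities that canonical metrics will turn out to have, and shows that they do not affect characteristic numbers.

\subsection{Polar smooth functions and forms}

Let $Y$ be a complex manifold with a normal crossings divisor $D$. Choose local coordinates $(z_1,\dots,z_l,w)$ with $D=\{z_1\cdots z_l=0\}$, and write $z_j=r_je^{i\theta_j}$. Let $T$ be an auxiliary smooth manifold.

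\begin{definition}\label{def-polar}
A map from $Y\times T$ to a manifold is \emph{polar smooth} if it is continuous, and is $C^\infty$ in $(r,\theta,w,t)$ up to the faces $r_j=0$.

A \emph{polar form} is a form on $(Y\setminus D)\times T$ which extends smoothly to these faces, and whose pullback to each face $r_j=0$ is basic for the rotation of $\theta_j$.
\end{definition}

For a map which is smooth in polar coordinates, continuity means independence of $\theta_j$ on the face $r_j=0$. Polar forms are a variant of Verona's forms on stratified spaces \cite{Ver}. They form a differential graded algebra, which is preserved by integration over a compact $T$ and contains the pullbacks of smooth forms by polar smooth maps. Polar smooth maps are preserved by differentiation in $T$ and by composition with smooth maps.

\begin{lemma}\label{lem-polar}
\begin{enumerate}
\item Both notions are preserved by pullback along a holomorphic map $\phi:(Y',D')\to(Y,D)$ with $\phi^{-1}(D)\subset D'$. In particular, they are independent of coordinates and make sense on orbifolds.
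\item If $f$ is a polar smooth function, then $\partial f$ and $\db f$ are polar forms.
\item Let $F(y,t)$ be polar smooth, with $F(y_0,t_0)=0$ and $\partial_tF(y_0,t_0)$ invertible. Then the unique local solution $t(y)$ of $F=0$ is polar smooth.
\item Polar forms on $Y$ are locally integrable. If $\tau$ is a compactly supported polar form of degree $2\dim Y-1$, then $\int_{Y\setminus D}d\tau=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Locally $\phi^*z_j=v_j\prod_k(z_k')^{a_{jk}}$ with $v_j$ a unit. So $r_j=|v_j|\prod(r'_k)^{a_{jk}}$ and $\theta_j=\arg v_j+\sum a_{jk}\theta'_k$ are smooth in polar coordinates. The face $r'_k=0$ maps into all the faces $r_j=0$ with $a_{jk}>0$, and on it $\partial_{\theta'_k}$ maps to $\sum_ja_{jk}\partial_{\theta_j}$. The claim follows.

(ii) The function $z_j\partial_{z_j}f=\frac12(r_j\partial_{r_j}-i\partial_{\theta_j})f$ vanishes at $r_j=0$. So it equals $r_jf_j$, with $f_j$ smooth in polar coordinates, and
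\[
\partial f=\sum_jf_j\,(dr_j+ir_j\,d\theta_j)+\partial_wf\,dw .
\]
On the face $r_j=0$ the $j$th term pulls back to zero, and the other coefficients do not depend on $\theta_j$. The case of $\db f$ is conjugate.

(iii) The implicit function theorem with continuous parameters gives a unique continuous solution. The smooth version, applied in polar coordinates, shows that it is smooth there.

(iv) The product of a polar form and a smooth test form is smooth on a manifold with corners, so it is integrable. The pullback of $\tau$ to a face has top degree and is killed by $\partial_{\theta_j}$, so it is zero. Now apply Stokes' theorem.
\end{proof}

\subsection{Chern--Weil forms}

Let $P\to\cY$ be a holomorphic principal $G$-bundle over a complex orbifold, with $G$ acting on the left. A \emph{metric} on $P$ is a map $h:P\to K\backslash G$ with $h(\gamma y)=h(y)\gamma^{-1}$. Where $h$ is smooth, $Z_h=h^{-1}(K)$ is a principal $K$-bundle. It carries the Chern connection, whose horizontal spaces are the maximal complex subspaces of $TZ_h$.

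Let $\rho:P\to Q$ be an equivariant holomorphic map to a complex $G$-manifold. Let $\eta$ be a closed element of the Cartan complex $\Omega_K(Q)$. Pull $\eta$ back to $Z_h$, substitute the curvature for the Lie algebra variable, and take the horizontal part. This gives a closed form $\kappa_h(\eta)$ on $\cY$, which represents the pullback of $[\eta]\in\mathrm H^\bullet([Q/G])$; see \cite{GS}. When $Q$ is a point, these are the usual characteristic forms.

\begin{proposition}\label{prop-cw}
Let $h$ be polar smooth along a normal crossings divisor $D\subset\cY$, and let $h_0$ be a smooth metric. Then $\kappa_h(\eta)$ is a polar form, and $\kappa_h(\eta)=\kappa_{h_0}(\eta)+d\tau$ for a polar form $\tau$.
\end{proposition}

\begin{proof}
Take a local holomorphic section $y$ of $P$, and write $h(y)=K\gamma$ with $\gamma$ polar smooth. Then $\gamma y$ is a section of $Z_h$. In this section the connection form $A$ is $\fk$-valued, and its $(0,1)$-part is $(\db\gamma)\gamma^{-1}$ up to a conventional sign. So $A$ is polar by Lemma \ref{lem-polar}(ii). The form $\kappa_h(\eta)$ is a polynomial in $A$, $dA$, and pullbacks of smooth forms on $Q$ by the polar smooth map $\gamma\rho(y)$. Hence it is polar.

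For $y\in Z_{h_0}$ write $h(y)=K\exp(i\beta(y))$ with $\beta(y)\in\fk$. Let $h_t$ be the metric with $h_t(y)=K\exp(it\beta(y))$. The maps $y\mapsto\exp(it\beta(y))y$ identify $Z_{h_0}$ with $Z_{h_t}$. So the construction applies on $\cY\times[0,1]$ and gives a closed polar form there. Its integral over $[0,1]$ is the required $\tau$.
\end{proof}

Forms of the shape (smooth closed form)${}+d$(polar form) are closed under products. If $\cY$ is compact, Lemma \ref{lem-polar}(iv) shows that their integrals over $\cY\setminus D$ converge absolutely and are the corresponding intersection numbers on $\cY$.

\section{Local structure of partial desingularizations}\label{sec-kirwan}

In this section we put Kirwan's algorithm in a recursive form.

Call a smooth $G$-variety $Q$, possibly disconnected, \emph{admissible} if it has a good quotient $Q\git G$ and its stable part $Q^\st$ is dense. Here a point is stable if its orbit is closed and its stabilizer is finite.

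We recall the construction of \cite{Kir}, in the form given in \cite{Rei,ER}. Suppose that $Q\neq Q^\st$. The locus $R\subset Q$ of points with stabilizer of maximal dimension is smooth and closed, and consists of closed orbits. Its \emph{saturation} is the set of points whose orbit closure meets $R$. Blow up $R$ and remove the strict transform of its saturation. The result $Q_1$ is admissible, $Q_1\git G$ is projective over $Q\git G$, and the maximal dimension of a stabilizer has dropped. Iteration gives
\[
\rho:\wt Q\longrightarrow Q ,
\]
an isomorphism over $Q^\st$. Every point of $\wt Q$ is stable, and $[\wt Q/G]$ is a smooth Deligne--Mumford stack, proper over $Q\git G$. Put $D=\wt Q\setminus\rho^{-1}(Q^\st)$.

\begin{lemma}\label{lem-local}
\begin{enumerate}
\item For every $y\in\wt Q$, the orbit of $\rho(y)$ is closed.
\item Let $x\in Q$ have closed orbit and stabilizer $H$. Then $N=T_xQ/\fg x$ is an admissible $H$-module. There is an $H$-equivariant holomorphic germ $\sigma:(N,0)\to(Q,x)$, transverse to the orbit, which lifts to a map $\wt\sigma$ from $\wt N$ to $\wt Q$ identifying the fibres over $0$ and $x$. For $\zeta$ in a complement of $\fh$ in $\fg$, the map $(\zeta,y)\mapsto\exp(\zeta)\wt\sigma(y)$ is a local biholomorphism along this fibre, and it respects $D$.
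\item Let $H\neq1$ be connected, and let $N=U\oplus V$ be an admissible $H$-module with $U=N^H$. Let $y\in\wt N$ lie over $0$. Then there is an admissible closed hypersurface $S\subset V$, and an equivariant \'etale map $U\times\CC\times\wt S\to\wt N$ whose image contains $y$, under which
\[
\rho(u,z,y')=(u,\,z\,\rho_S(y')),\qquad D=\{z=0\}\cup\{y'\in D_S\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By induction on the number of blowups, the image $y_1\in Q_1$ of $y$ has closed orbit. If $y_1$ lies on the exceptional divisor, it maps to $R$. Otherwise it lies in the complement of the saturation of $R$. This complement is the preimage of an open subset of $Q\git G$, so an orbit which is closed in it is closed in $Q$.

For (ii) and (iii), note that the algorithm uses only the dimensions of stabilizers and the closures of orbits. So, up to steps with empty centre, it commutes with \'etale base change on $Q\git G$, with induction $G\times_H(-)$, with finite \'etale equivariant covers, and with products by a smooth variety with trivial action. It is also unchanged if $G$ is replaced by its identity component.

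(ii) Luna's theorem \cite{Lun} gives a smooth $H$-invariant slice $W\ni x$ such that $G\times_HW\to Q$ and $W\to N$ are base changes of \'etale maps of quotients. Take $\sigma$ to be the local inverse of $W\to N$.

(iii) The first centre is $U$, and its saturation is the product of $U$ with the null cone of $V$. Thus $N_1$ is the product of $U$ with the total space of $\mathcal O(-1)$ over $\PP(V)^\sst$. Choose a homogeneous invariant $f$ of positive degree which does not vanish at the image of $y$ in $\PP(V)$, and put $S=\{f=1\}$. It is smooth by Euler's identity, and admissible because $V^\st$ is a dense cone. The map $(u,z,v)\mapsto(u,zv,[v])$ is a finite \'etale cover from $U\times\CC\times S$ to the open set $\{f\ne0\}\subset N_1$. This open set is the preimage of an open subset of $N_1\git H$, so the claim follows.
\end{proof}

\begin{proposition}\label{prop-tangent}
The subbundle of $TQ|_{Q^\st}$ tangent to the orbits extends to a subbundle of $\rho^*TQ$. Let $\cT$ be the quotient, a vector bundle on $[\wt Q/G]$ which extends the tangent bundle of $[Q^\st/G]$.

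Every point of $[\wt Q/G]$ has orbifold coordinates $(u_0,z_1,u_1,\dots,z_l,u_l)$ in which $D=\{z_1\cdots z_l=0\}$, and in which the components of
\begin{equation}\label{eq-coframe}
z_1\cdots z_j\,du_j\quad(0\le j\le l),\qquad z_1\cdots z_{j-1}\,dz_j\quad(1\le j\le l)
\end{equation}
form a frame of $\cT^*$. In particular, $D$ has normal crossings.
\end{proposition}

\begin{proof}
We use induction on $\dim Q$. By Lemma \ref{lem-local}(i) and (ii), it suffices to treat a point over the origin of a module $N$ for a connected group $H$. If $H=1$, take $l=0$. Otherwise use Lemma \ref{lem-local}(iii), and put $u_0=u$ and $z_1=z$.

For $z\ne0$, the tangent space to the orbit of $(u,zv)$ is $\fh v\subset T_vS$, and $V=\CC v\oplus T_vS$. By induction the subbundle extends, and $\cT=U\oplus\CC v\oplus\cT_S$. The differential of $(u,z,v)\mapsto(u,zv)$ is the identity on $U$, sends $\partial_z$ to $v$, and multiplies $TS$ by $z$. Adjoining the coordinates given by induction for $S$ yields \eqref{eq-coframe}.
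\end{proof}

\section{Chern--Weil integrals on GIT quotients}\label{sec-git}

\subsection{Critical points in families}

Call a point $x$ \emph{critical} for a real function $\psi$ if $d\psi$ vanishes on $\fg x$. All our results rest on the following proposition. It is local and asserts only existence. The parameter space $P$ is needed for the induction.

\begin{proposition}\label{prop-main}
Let $Q$ be admissible, let $y_0\in\wt Q$, and put $x=\rho(y_0)$. Assume that $G_x$ is the complexification of $K_x$. Let $P$ be a complex manifold with a normal crossings divisor, and let $p_0\in P$. Let $\psi$ be a polar smooth $K$-invariant real function on $P\times\Omega$, where $\Omega$ is a $K$-invariant neighbourhood of $x$. Assume that $\psi(p_0,\cdot)$ is strictly plurisubharmonic at $x$, and that $x$ is critical for it.

Then there is a polar smooth map $\gamma$ from a neighbourhood of $(p_0,y_0)$ in $P\times\wt Q$ to $G$ such that $\gamma(p_0,y_0)\in G_x$, and such that $\gamma(p,y)\rho(y)$ is critical for $\psi(p,\cdot)$.
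\end{proposition}

\begin{proof}
We use induction on $\dim Q$, for all $G$ and $P$ at once.

\emph{Step 1: passing to a slice.}
Let $H=G_x$, and take $N$ and $\sigma$ from Lemma \ref{lem-local}(ii). Choose a $K_x$-invariant complement $\fm$ of $\fk_x$ in $\fk$, so that $\fg=\fm_\CC\oplus\fh$. For $\zeta=a+ib\in\fm_\CC$ put
\[
\Psi(p,\zeta,n)=\psi\bigl(p,\exp(\zeta)\sigma(n)\bigr).
\]
We have $\exp(-a)\exp(a+ib)=\exp(ib+O(|a||b|))$. Since $\psi$ is $K$-invariant and $x$ is critical, the $2$-jet of $\Psi(p_0,\cdot,\cdot)$ at the origin does not involve $a$ and has no linear term in $b$. Its quadratic part is strictly plurisubharmonic, hence positive definite in $b$. Completing the square, we write this quadratic part as
\[
\|b+\re\lambda(n)\|^2+q'(n),
\]
with $\lambda:N\to\fm_\CC$ complex linear. The first term vanishes on the complex subspace $\zeta=-i\lambda(n)$. So $q'$ is strictly plurisubharmonic. This is an infinitesimal form of Kiselman's minimum principle \cite{Kis}.

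By Lemma \ref{lem-polar}(iii), the function $b\mapsto\Psi(p,ib,n)$ has a unique small stationary point $b(p,n)$. It is polar smooth in $p$, smooth in $n$, and $K_x$-equivariant. Put
\[
\psi'(p,n)=\Psi(p,ib(p,n),n).
\]
This function is $K_x$-invariant, and its quadratic part at $(p_0,0)$ is $q'$. So it satisfies our hypotheses for $H$ acting on $N$.

Suppose that $n$ is small and critical for $\psi'(p,\cdot)$, and write $b=b(p,n)$. Consider the function $\gamma\mapsto\psi(p,\gamma\sigma(n))$ on $G$, at the point $\exp(ib)$. Its derivative vanishes along $K\exp(ib)$ by invariance, and along $\exp(i\fm)$ by the choice of $b$. Because $b$ is stationary, its derivative along $\exp(ib)H$ equals that of $\psi'$ along $Hn$, which is zero. These directions span the tangent space of $G$ for small $b$, since $\fk+i\fm+\fh=\fg$. Hence $\exp(ib)\sigma(n)$ is critical for $\psi(p,\cdot)$.

So if $\gamma'$ solves the problem for $(N,\psi')$, then
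\[
\gamma\bigl(p,\exp(\zeta)\wt\sigma(y)\bigr)=\exp\bigl(ib(p,\gamma'(p,y)\rho(y))\bigr)\,\gamma'(p,y)\exp(-\zeta)
\]
solves it for $(Q,\psi)$. We may therefore assume that $Q=N$ is a $G$-module and that $x=0$.

\emph{Step 2: rescaling.}
Replace $G$ by its identity component, which changes neither $\wt N$ nor the notion of a critical point. If $G=1$, take $\gamma=1$. Otherwise use Lemma \ref{lem-local}(iii), and lift $y_0$ to $(0,0,y_0')\in U\times\CC\times\wt S$.

Expand $\psi$ in the variable $v\in V$. Since $K$ acts trivially on $U$, every Taylor term is $K$-invariant. Since $V^K=0$, there is no linear term. Thus
\[
\psi(p,u,v)=\psi(p,u,0)+\re\beta_{p,u}(v)+q_{p,u}(v)+\sum_{|\alpha|=3}v^\alpha R_\alpha(p,u,v).
\]
Here $\beta_{p,u}$ is a holomorphic quadratic form, $q_{p,u}$ is a Hermitian form, the $v^\alpha$ are monomials in real coordinates, and all coefficients are polar smooth. The form $\beta_{p,u}$ is holomorphic and $K$-invariant, so it is $G$-invariant. For $z=re^{i\theta}$ and $v\in S$, define
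\begin{equation}\label{eq-rescale}
\psi''(p,u,z;v)=\frac{\psi(p,u,zv)-\psi(p,u,0)-\re\beta_{p,u}(zv)}{|z|^2}
=q_{p,u}(v)+r\sum_{|\alpha|=3}(e^{i\theta}v)^\alpha R_\alpha(p,u,zv).
\end{equation}
Regard $(p,u,z)$ as a parameter in $P'=P\times U\times\CC$, whose divisor now includes $\{z=0\}$. For $v$ bounded and $(u,z)$ small, the last expression shows that $\psi''$ is polar smooth. At $p_0'=(p_0,0,0)$ it is the restriction to $S$ of $q_{p_0,0}$. This form is positive definite, because it is the Levi form of $\psi(p_0,\cdot)$ on $V$.

By Lemma \ref{lem-local}(i), the orbit of $\rho_S(y_0')$ is closed in $V$. By the Kempf--Ness theorem \cite{KN}, there is $\gamma_1\in G$ such that $v_1=\gamma_1\rho_S(y_0')$ is critical for $q_{p_0,0}$, and $G_{v_1}$ is the complexification of $K_{v_1}$. As $\dim S<\dim N$, the induction hypothesis applies to $(S,\gamma_1y_0',P',\psi'')$ and gives a map $\gamma''$. Put
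\[
\gamma(p,u,z,y')=\gamma''(p,u,z;\gamma_1y')\,\gamma_1 .
\]
Then $v=\gamma\rho_S(y')$ is critical for $\psi''(p,u,z;\cdot)$. The terms subtracted in \eqref{eq-rescale} are constant on orbits. So for $z\neq0$, the point $(u,zv)=\gamma\rho(u,z,y')$ is critical for $\psi(p,\cdot)$. For $z=0$ this point is fixed by $G$, so it is also critical.
\end{proof}

\subsection{The Kempf--Ness metric}

Let $X$ be a smooth connected projective $G$-variety. Let $L$ be an ample linearized line bundle with any $K$-invariant Hermitian metric of positive curvature, and let $\mu$ be the associated moment map. Assume that $X^\st\ne\varnothing$. Put $Q=X^\sst$, $\cX=[Q/G]$ and $\wt\cX=[\wt Q/G]$.

We use the Kempf--Ness theorem in the following form \cite{KN,Sja}. The set $\mu^{-1}(0)$ lies in $Q$. It meets exactly the closed orbits of $Q$, each in a single $K$-orbit, and at its points $G_x$ is the complexification of $K_x$. So there is a well-defined metric on the principal bundle $Q^\st\to\cX^\st$, the \emph{Kempf--Ness metric}
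\[
h(x)=K\gamma,\qquad\text{where }\mu(\gamma x)=0 .
\]
We have $Z_h=\mu^{-1}(0)\cap Q^\st$, and the horizontal spaces of the Chern connection are the orthogonal complements of the $K$-orbits in $Z_h$. Thus $\kappa_h$ is the usual Kirwan map at the level of forms.

\begin{theorem}\label{thm-git}
\begin{enumerate}
\item The metric $h$ extends to a polar smooth metric on $\wt Q\to\wt\cX$.
\item For every closed $\eta\in\Omega_K(Q)$ we have, with absolute convergence,
\[
\int_{\cX^\st}\kappa_h(\eta)=\int_{\wt\cX}\rho^*[\eta].
\]
\item The reduced K\"ahler metric on $\cX^\st$ extends to a positive definite polar smooth Hermitian metric on $\cT$. For every polynomial $c$ in the Chern classes, the integral over $\cX^\st$ of the corresponding curvature form converges absolutely to $\int_{\wt\cX}c(\cT)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $y_0\in\wt Q$. By Lemma \ref{lem-local}(i), after translating by $G$ we may assume that $\mu(\rho(y_0))=0$. Choose an invariant section $s$ of a power of $L$ which does not vanish at $\rho(y_0)$. The function $\psi=-\log|s|^2$ is strictly plurisubharmonic, and its critical points are the zeros of $\mu$. Proposition \ref{prop-main}, with $P$ a point, gives a polar smooth $\gamma$ with $\mu(\gamma(y)\rho(y))=0$ near $y_0$. So $K\gamma$ extends $h$. These local extensions glue and are equivariant, because $Q^\st$ is dense.

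(ii) Apply Proposition \ref{prop-cw} and Lemma \ref{lem-polar}(iv) on the compact orbifold $\wt\cX$.

(iii) Write $h(y)=K\gamma(y)$, and give $w\in T_{\rho(y)}Q$ the norm of $\gamma(y)w$. This is a $G$-invariant polar smooth metric on $\rho^*TQ$. The quotient metric on $\cT$ is polar smooth, and over $\cX^\st$ it is the reduced K\"ahler metric. Apply Proposition \ref{prop-cw} to the frame bundle of $\cT$.
\end{proof}

By (iii), the K\"ahler metric has a continuous positive definite matrix in the coframe \eqref{eq-coframe}. This is the normal form stated in the introduction.

\begin{corollary}\label{cor-families}
Let $T$ be a smooth variety, not necessarily compact, and let $\phi:T\to\cX^\st$ be a morphism. Then $\int_T\phi^*\kappa_h(\eta)$ converges absolutely. It depends only on $[\eta]$, and it is rational if $[\eta]$ is.
\end{corollary}

\begin{proof}
We may assume that $T$ is connected. By Chow's lemma for $\wt\cX$ and resolution of singularities, there is a finite \'etale cover $T'$ of a dense open subset of $T$, of some degree $m$, with a normal crossings compactification $\overline T$ on which $\phi$ extends to $\overline\phi:\overline T\to\wt\cX$. By Lemma \ref{lem-polar}(i) and Proposition \ref{prop-cw}, the integral is $\frac1m\int_{\overline T}\overline\phi^*\rho^*[\eta]$.
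\end{proof}

\begin{corollary}\label{cor-arcs}
Let $x:(\CC,0)\to Q$ be a holomorphic germ with $x(t)$ stable for $t\ne0$. Then $x$ lifts to $\wt Q$ if and only if $h(x(t))$ stays bounded in $K\backslash G$ as $t\to0$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{thm-git}(i). Conversely, the valuative criterion for $\wt\cX$, applied to the ring of convergent power series, gives $m\ge1$ and a meromorphic germ $\gamma(t)$ in $G$ such that $\gamma(t)x(t^m)$ lifts. Both $h(x(t^m))$ and $h(x(t^m))\gamma(t)^{-1}$ are then bounded. So $\gamma$ is bounded in $G$, hence holomorphic at $0$, and $x(t^m)$ lifts. Finally, a lift of $x$ to any stage of the algorithm lifts uniquely to the next blowup. Its value at $0$ is that of the lift of $x(t^m)$, so it lies in the open set which is kept.
\end{proof}

\begin{example}
Let $\CC^*$ act on $\PP^3$, with coordinates $[w:x:y_1:y_2]$, by the weights $(0,1,-1,-1)$. Use the Fubini--Study metric, and let $t$ generate $\mathrm H^2(B\CC^*)$. The metric $h$ depends only on $|x|/|y|$. So $\kappa_h(t)$ is pulled back from a one-dimensional quotient of $\PP^2$, and $\int\kappa_h(t)^2=0$.

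The two nearby linearizations have semistable sets $\{x\ne0,\ (w,y)\ne0\}$ and $\{y\ne0,\ (w,x)\neq0\}$. Both define generalized intersection pairings on $\cX$. They assign to $t^2$ the values $1/4$ and $-3/4$. So neither of them is the integral, and nor is their average.
\end{example}

\section{Chern--Weil integrals on moduli spaces of vector bundles}\label{sec-bundles}

We now reduce the Hermitian--Einstein equation to Proposition \ref{prop-main}. Reductions of this type appear in \cite{BS}. We need a version with a potential, so we give the argument.

\subsection{A potential on the deformation space}

Let $B$ be a compact K\"ahler manifold, and let $E_0=(E,\db_0)$ be a polystable bundle on $B$. By \cite{NS,Don,UY} it has a metric $h_0$ with $i\Lambda F=\lambda\cdot\mathrm{id}$ for a constant $\lambda$. Its holomorphic endomorphisms are parallel \cite{Kob}. So $H=\Aut(E_0)/\CC^*$ acts by conjugation on the space $\cN$ of harmonic $(0,1)$-forms with values in $\End E_0$. The unitary automorphisms give a maximal compact subgroup $K_H\subset H$.

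For $n\in\cN$ put $E_n=(E,\db_0+n)$. Let $F(n,h)$ be the $(1,1)$-part of the curvature of the Chern connection of a metric $h$ on $E_n$. We do not require $\db_0+n$ to be integrable.

\begin{lemma}\label{lem-potential}
Near $0\in\cN$ there is a smooth family of metrics $h(n)$, and a smooth $K_H$-invariant strictly plurisubharmonic function $\psi$, such that $i\Lambda F(n,h(n))=\lambda$ whenever $n$ is critical for $\psi$.
\end{lemma}

\begin{proof}
Let $M_n(h_0,h)$ be Donaldson's functional \cite{Don} for $E_n$. It is the primitive, vanishing at $h_0$, of the closed $1$-form
\[
\delta h\longmapsto\int_B\tr\bigl(h^{-1}\delta h\,(i\Lambda F(n,h)-\lambda)\bigr)
\]
on the space of metrics. Closedness follows by integration by parts from the identities $\delta F=\db\partial_h(h^{-1}\delta h)$ and $\db\partial_h+\partial_h\db=[F,\cdot\,]$, neither of which needs integrability. Put
\[
\Phi(n,h)=\|n\|^2+M_n(h_0,h),\qquad \|n\|^2=\int_Bi\Lambda\tr(n^*\wedge n).
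\]

Let $\fp$ be the space of parallel Hermitian endomorphisms. Since $n$ is harmonic,
\[
i\Lambda F(n,h_0)-\lambda=-i\Lambda(n\wedge n^*+n^*\wedge n).
\]
For $a\in\fp$ and $n_t=e^{ta}ne^{-ta}$, this gives
\[
\frac d{dt}M_n\bigl(h_0,(e^{ta})^*h_0\bigr)=2\int_B\tr\bigl(a\,(i\Lambda F(n_t,h_0)-\lambda)\bigr)=\frac d{dt}\|n_t\|^2 .
\]
By polar decomposition, $M_n(h_0,\gamma^*h_0)=\|\gamma\cdot n\|^2-\|n\|^2$ for all $\gamma\in\Aut(E_0)$. The cocycle property of $M$, and its invariance under isomorphisms, now give
\begin{equation}\label{eq-invariance}
\Phi(n,\gamma^*h)=\Phi(\gamma\cdot n,h).
\end{equation}

Write $h=h_0(1+s)$ with $s$ Hermitian. The gradient of $\Phi$ in $s$ is $(i\Lambda F(n,h)-\lambda)(1+s)^{-1}$. At $(n,s)=(0,0)$, its derivative in $n$ is zero. Its derivative in $s$ is $\frac12\nabla^*\nabla$, which has kernel $\fp$. The implicit function theorem in H\"older spaces gives a unique small $s(n)\in\fp^\perp$ at which $d_s\Phi$ vanishes on $\fp^\perp$. It is $K_H$-equivariant and of size $O(|n|^2)$. By elliptic regularity it is smooth jointly in $n$ and on $B$. Put
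\[
h(n)=h_0(1+s(n)),\qquad\psi(n)=\Phi(n,h(n))=\|n\|^2+O(|n|^4).
\]

Suppose that $n$ is critical for $\psi$. By the stationarity of $s(n)$ and by \eqref{eq-invariance}, for $a\in\fp$ we have
\[
0=\frac d{dt}\Big|_{t=0}\Phi(n_t,h(n))=d_s\Phi\bigl(a(1+s)+(1+s)a\bigr).
\]
For small $s$, these directions together with $\fp^\perp$ span all Hermitian endomorphisms. So $d_s\Phi=0$, which is the Hermitian--Einstein equation.
\end{proof}

\subsection{Vector bundles on a curve}

Now let $B=C$ and $\cM=\cM^\sst_{r,d}$. Let $\PP\cE$ be the universal projective bundle on $\cM\times C$. The projectively flat metrics on stable bundles define a metric $h_{\mathrm{NS}}$ on its $\mathrm{PGL}_r$-frame bundle over $\cM^\st\times C$.

Take a characteristic form of $h_{\mathrm{NS}}$, and either restrict it to a point of $C$ or integrate it over $C$ against a closed form. This gives a closed form on $\cM^\st$. The same operations on characteristic classes give classes on $\cM$. By \cite{AB}, these classes and $\mathrm H^1(\mathrm{Pic}^dC)$ generate $\mathrm H^\bullet(\cM)$. For a polynomial $\xi$ in these generators, let $\xi_{\mathrm{NS}}$ be the same polynomial in the forms, using translation invariant forms on $\mathrm{Pic}^dC$.

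The K\"ahler metric of $\cM^\st$ is the $L^2$ metric on $\mathrm H^1(C,\End E)$.

\begin{theorem}\label{thm-bundles}
Let $g\ge2$, and let $r\ge1$ and $d$ be arbitrary.
\begin{enumerate}
\item The metric $h_{\mathrm{NS}}$ extends to a polar smooth metric over $\wt\cM\times C$, which is projectively flat on every fibre $\{y\}\times C$.
\item We have $\int_{\cM^\st}\xi_{\mathrm{NS}}=\int_{\wt\cM}\rho^*\xi$, with absolute convergence.
\item The K\"ahler metric of $\cM^\st$ extends to a positive definite polar smooth metric on $\cT$. Its Chern numbers converge absolutely to those of $\cT$.
\end{enumerate}
The same holds for bundles with fixed determinant.
\end{theorem}

\begin{proof}
(i) After twisting, write $\cM=[Q/G]$, where $Q$ parametrizes semistable bundles with a projective basis of $\mathrm H^0$, and $G$ is a projective linear group. The variety $Q$ is admissible. Let $y_0\in\wt Q$. By Lemma \ref{lem-local}(i), the point $x=\rho(y_0)$ corresponds to a polystable bundle $E_0$, and $G_x=H$. Let $\sigma:(N,0)\to(Q,x)$ be the slice.

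Choose isomorphisms $\mathrm H^0(E_0)\to\mathrm H^0(E_n)$ which are holomorphic in $n$ and equal to the identity at $n=0$. Average them over the unitary automorphisms of $E_0$. This gives a $K_H$-equivariant holomorphic germ $\sigma':(\cN,0)\to(Q,x)$ classifying the family $E_n$. Write
\[
\sigma'(n)=\exp(\zeta(n))\,\sigma(\phi(n)),
\]
with $\zeta(n)$ in an $H$-invariant complement of $\fh$. The germ $\phi:\cN\to N$ is $K_H$-equivariant. It is biholomorphic, because the Kodaira--Spencer map of $E_n$ at $0$ is an isomorphism. Being holomorphic, it intertwines the actions of $\fh$. We use it to identify the two germs and their families of bundles. Thus Lemma \ref{lem-potential} holds on $N$.

Proposition \ref{prop-main} gives a polar smooth $H$-valued map $\gamma$, near the point of $\wt N$ corresponding to $y_0$, such that $\gamma(y)\rho(y)$ is critical for $\psi$. Then
\begin{equation}\label{eq-metric}
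\gamma(y)^*\,h\bigl(\gamma(y)\rho(y)\bigr)
\end{equation}
is a polar smooth family of projectively flat metrics on the bundles $E_{\rho(y)}$. By uniqueness, it induces $h_{\mathrm{NS}}$ over the dense stable part. So these local extensions glue.

(ii) Apply Proposition \ref{prop-cw} on $\wt\cM\times C$. Restriction to a point of $C$ and integration over $C$ preserve polar forms. So $\xi_{\mathrm{NS}}$ differs from a smooth representative of $\rho^*\xi$ by the differential of a polar form. Conclude by Lemma \ref{lem-polar}(iv).

(iii) Let $\mathcal W$ be the space of $L^2_1$ sections of $\End E$ orthogonal to $\mathrm H^0(\End E_0)$. For small $n$, the space of $L^2$ forms of type $(0,1)$ is $\db_n\mathcal W\oplus\cN$, where $\db_n=\db_0+[n,\cdot\,]$. So the $L^2$ norm of $h(n)$ induces a metric on $T_n\cN\cong L^2/\db_n\mathcal W$ which is smooth in $n$. The $L^2$ metric on $\mathrm H^1(\End E_n)$ is its quotient under the Kodaira--Spencer map. Pull this metric on $TN$ back by $\gamma(y)$, as in \eqref{eq-metric}, and pass to the quotient $\cT$. The result is polar smooth, and over $\cM^\st$ it is the K\"ahler metric. Apply Proposition \ref{prop-cw} once more.

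For fixed determinant, restrict throughout to trace-free $n$.
\end{proof}

The proof of Corollary \ref{cor-families} applies here too. So the integral of $\xi_{\mathrm{NS}}$ over any algebraic family of stable bundles converges, and is rational for rational $\xi$.

\subsection{Degenerations in higher dimension}

\begin{theorem}\label{thm-HE}
Let $B$ be a connected compact K\"ahler manifold, and let $\cE$ be a holomorphic vector bundle on $(\CC,0)\times B$. Assume that $\cE_t$ is slope stable for $t\ne0$, and that $\cE_0$ is slope polystable. After a base change $t\mapsto t^m$, there is a vector bundle $\cE'$, meromorphically isomorphic to $\cE$ away from $t=0$, which carries a polar smooth metric that is Hermitian--Einstein on every fibre. For given $m$, the bundle $\cE'$ is unique up to isomorphism.
\end{theorem}

\begin{proof}
By completeness of the Kuranishi family \cite{Kob}, we have $\cE_t=E_{n(t)}$ for a holomorphic germ $n(t)\in\cN$ with $n(0)=0$. For $t\neq0$, the point $n(t)$ is stable for $H$. Otherwise some nontrivial one-parameter subgroup would have a limit on $n(t)$. Its weight filtration would then give a proper subbundle of $\cE_t$ of the same slope. In particular, $\cN$ is admissible.

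Since $[\wt\cN/H]$ is proper over $\cN\git H$, after a base change there are a meromorphic germ $\gamma_1(t)$ in $\Aut(E_0)$ and an arc $y(t)$ in $\wt\cN$ with $\rho(y(t))=\gamma_1(t)\cdot n(t)$. The point $\rho(y(0))$ lies in the null cone and has closed orbit, so it is $0$. Put $\cE'_t=E_{\rho(y(t))}$, with the metric \eqref{eq-metric}. This metric is polar smooth by Lemma \ref{lem-polar}(i).

Given two such bundles, multiply the meromorphic isomorphism between them by a power of $t$, so that it is holomorphic and not identically zero at $t=0$. For $t\ne0$ it is a scalar multiple of an isometry, by uniqueness of Hermitian--Einstein metrics. By continuity the same holds at $t=0$, with nonzero scalar. So it is an isomorphism.
\end{proof}

\section{K\"ahler--Einstein metrics on Fano manifolds}\label{sec-fano}

The same mechanism applies to a nonlinear equation. Let $Q$ be admissible, and let $Y\to Q$ be a $G$-equivariant family of Fano manifolds of dimension $m$. Assume that it identifies $[Q/G]$ with an open substack of the moduli stack of Fano manifolds, and that the fibres over closed orbits admit K\"ahler--Einstein metrics. By \cite{CDS,Tia,LWX}, such $Q$ arise from the part of the K-moduli stack which lies over smooth K-polystable varieties, in any component containing a K-stable manifold.

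We write metrics on the anticanonical bundle as $e^{-\varphi}$, and regard them also as volume forms.

\begin{theorem}\label{thm-KE}
The relative anticanonical bundle of $Y\times_Q\wt Q\to\wt Q$ has a unique polar smooth metric $e^{-\varphi}$ which is K\"ahler--Einstein, with $\int e^{-\varphi}=1$, on every fibre.
\end{theorem}

\begin{proof}
Over $Q^\st$ the automorphism groups are finite, so the metric is unique by \cite{BM}. As in the proof of Theorem \ref{thm-bundles}, it suffices to prove the analogue of Lemma \ref{lem-potential} on a slice $N$ at a K\"ahler--Einstein fibre $(Y_0,\varphi_0)$. By Matsushima's theorem \cite{Mat}, $H=\Aut^0(Y_0)$ is the complexification of its subgroup $K_H$ of isometries.

Let $\langle-K_{Y/N}\rangle^{m+1}$ be the Deligne pairing. A fibrewise metric $\varphi$ induces a norm on it, whose curvature is the fibre integral of the $(m+1)$st power of the curvature of $\varphi$; see \cite{Zha}. The Futaki invariant of $Y_0$ vanishes, so $H$ acts trivially on the fibre of this line bundle at $0$. Averaging over $K_H$ gives an invariant nonvanishing holomorphic section $\tau$ near $0$. With $v=(-K_{Y_0})^m$, put
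\[
\Phi(n,\varphi)=\frac{\log\|\tau(n)\|_\varphi^2}{(m+1)v}-\log\int_{Y_n}e^{-\varphi}.
\]
For fixed $n$ this is Ding's functional, whose stationary points are the K\"ahler--Einstein metrics. By construction it satisfies \eqref{eq-invariance} for $\gamma\in H$ near $1$. Its Hessian in $\varphi$ at $(0,\varphi_0)$ is the operator $\db^*\db-1$ on functions of mean zero. Again by Matsushima's theorem, the kernel $\fp$ of the Hessian is spanned by the constants and the functions $\frac d{dt}|_{0}(e^{ita})^*\varphi_0$ with $a\in\fk_H$.

Trivialize the family smoothly and $K_H$-equivariantly, and extend $\varphi_0$ to an invariant smooth metric $\varphi_n$. The implicit function theorem gives a smooth equivariant family $\varphi(n)\in\varphi_n+\fp^\perp$ at which $d_\varphi\Phi$ vanishes on $\fp^\perp$. Put $\psi(n)=\Phi(n,\varphi(n))$. By \eqref{eq-invariance},
\[
\frac d{dt}\Big|_{0}\psi(e^{ita}n)=d_\varphi\Phi(\delta_a(n)),\qquad\delta_a(n)=\frac d{dt}\Big|_{0}(e^{ita})^*\varphi(e^{ita}n).
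\]
The $\delta_a(0)$ and the constants span $\fp$. So for small $n$, the $\delta_a(n)$, the constants and $\fp^\perp$ span all functions. Since $\Phi$ is unchanged by adding constants to $\varphi$, the metric $\varphi(n)$ is K\"ahler--Einstein whenever $n$ is critical for $\psi$.

It remains to prove strict plurisubharmonicity at $0$. Restrict to a line in $N$, and normalize so that $\int e^{-\varphi_0}=1$. Let $c(\varphi)$ be the geodesic curvature of the family $\varphi(n)$. The first term of $\psi$ has Levi form $-\int c(\varphi)\,d\nu$, where $\nu$ is the normalized Monge--Amp\`ere measure of $\varphi_0$. Apply Berndtsson's formula \cite[Theorem 1.2]{Ber} to the relative anticanonical bundle. It shows that the second term has Levi form
\[
\int_{Y_0}c(\varphi)e^{-\varphi_0}+\bigl\langle(\square'+1)^{-1}\eta,\eta\bigr\rangle ,
\]
where $\square'\ge0$ is a Laplacian and $\eta$ corresponds to a representative of the Kodaira--Spencer class. The K\"ahler--Einstein equation says that $\nu=e^{-\varphi_0}$, so the two integrals cancel. The remaining term is positive, because the Kodaira--Spencer map is injective on $N$.
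\end{proof}

In particular, consider a one-parameter family of K-stable Fano manifolds whose K-polystable limit is smooth. After a base change, it has a smooth model on which the K\"ahler--Einstein metrics converge in $C^\infty$. This model is obtained by lifting the family to $\wt Q$.

\section{Computation in rank two}\label{sec-rank2}

We finish by measuring how far the other pairings are from the integral. Let $\cS$ be the rigidified stack of semistable bundles of rank $2$ with trivial determinant. Fix $p\in C$, and put
\[
a=c_2(\End\cE|_p)\in\mathrm H^4(\cS),\qquad\Theta=\tfrac14\int_Cc_2(\End\cE)\in\mathrm H^2(\cS).
\]
Let $\mathrm{JK}$ denote the Jeffrey--Kirwan pairing, defined by parabolic bundles of small weight. In rank $2$ it agrees with the pairings of Mochizuki and Joyce \cite[\S8.1.1]{BK}. It vanishes on $a^m\Theta^n$ for $m\ge g$; see \cite[\S8.2]{BK}, where it is also observed that $\mathrm{JK}$ differs from \eqref{eq-kirwan}.

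\begin{theorem}\label{thm-rank2}
Let $2m+n=3g-3$, $\xi=a^m\Theta^n/n!$ and $k=m-g+1$. Then
\[
\int_{\cS^\st}\xi_{\mathrm{NS}}-\mathrm{JK}(\xi)=
\begin{cases}
\displaystyle2^{2-g}\binom gn\frac{(2m)!\,(2k)!}{m!\,k!\,(m+k)!}&\text{if }k\ge0,\\[2ex]
0&\text{if }k<0.
\end{cases}
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm-bundles}, the integral is $\int_{\wt\cS}\rho^*\xi$. Write $\cS=[Q/\mathrm{PGL}_2]$, where $Q$ parametrizes bundles with a projective frame at $p$. Let $t$ be the first Chern class of a root of the maximal torus. We use the wall crossing formula of \cite[\S\S2, 6, 8]{JKKW}, recalled in \cite[\S5.3]{BK}. With complex orientations it reads
\begin{equation}\label{eq-wall}
\int_{\wt\cS}\rho^*\xi-\mathrm{JK}(\xi)=\sum_F\res_{t=0}\int_F\frac{t^2\,\xi|_F}{2\,e(N_F)} .
\end{equation}
The sum is over the torus fixed components created by the blowups on which the moment map is positive. By homogeneity, we may set $t=1$ in place of taking the residue.

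The fixed locus in $Q$ is the Jacobian $J$, which parametrizes the bundles $L\oplus L^{-1}$. Let $\theta$ be its theta class. On $J$ we have $a=-t^2$ and $\Theta=2\theta$. The normal bundle is $W_+\oplus W_-$, where $W_\pm$ has weight $\pm1$ and fibre $\mathrm H^1(L^{\pm2}(-p))$. By Grothendieck--Riemann--Roch, $W_\pm$ has rank $g$ and total Chern class $e^{4\theta}$.

\emph{The first blowup.} Its centre consists of the $4^g$ two-torsion points of $J$, each with normal space $\mathfrak{sl}_2^{\oplus g}$. Each point gives a component $F=\PP^{g-1}$, with hyperplane class $y$ and $e(N_F)=(1-y)(y-1)^g(y-2)^g$. Since $\Theta|_F=0$, these contribute only when $n=0$, in which case $g$ is odd. Their total contribution is then
\begin{equation}\label{eq-first}
\tfrac12(-1)^m4^gR,\qquad R=\res_{y=0}\frac{1}{y^g(2-y)^g(1-y)^{g+1}} .
\end{equation}

\emph{The second blowup.} Its centre is the orbit of the strict transform $\wt J$ of $J$. Let $\varepsilon$ be the exceptional class on $\wt J$, so that
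\[
\theta\varepsilon=0,\qquad\textstyle\int\theta^g=g!,\qquad\int\varepsilon^g=(-1)^{g-1}4^g .
\]
Along $\wt J$, the normal bundle of the centre is the sum of the bundles $\wt W_\pm=W_\pm(-\varepsilon)/\mathcal O$. These have the same Chern roots $w_1,\dots,w_{g-1}$, and
\[
\prod_i(x+w_i)=x^{-1}(x-\varepsilon)^g\,e^{4\theta/(x-\varepsilon)}.
\]
The new component is $F=\PP\wt W_+$, with $e(N_F)=-(1-y)\prod_i(w_i+y-2)$. Integrating over the fibres of $F\to\wt J$, we find that it contributes
\begin{equation}\label{eq-second}
\frac{(-1)^{m+g}}2\int_{\wt J}\frac{(2\theta)^n}{n!}\,\res_{y=0}\frac1{(1-y)\prod_i(y+w_i)(2-y-w_i)} .
\end{equation}
Here we expand in the nilpotent classes before taking the residue. As $\theta\varepsilon=0$, the result is the sum of a term in $\varepsilon^g$ and a term in $\theta^g$.

The term in $\varepsilon^g$ occurs only for $n=0$. It comes from
\[
\res_{y=0}\frac{y(2-y)}{(1-y)(y-\varepsilon)^g(2-y+\varepsilon)^g}.
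\]
Use $y(2-y)/(1-y)=(1-y)^{-1}-(1-y)$, and replace $y$ by $y+\varepsilon$. The coefficient of $\varepsilon^g$ is then $R$. Since $g$ is odd, this term cancels \eqref{eq-first}.

The term in $\theta^g$ comes from
\[
\res_{y=0}\frac{1}{(1-y)\,(y(2-y))^{g-1}}\exp\Bigl(-\frac{8\theta(1-y)}{y(2-y)}\Bigr).
\]
We need the coefficient of $\theta^{g-n}$, and $g-n=2k+1$. For $k<0$ there is no contribution. For $k\ge0$, the contribution to \eqref{eq-second} is
\[
\frac{(-1)^{m+g}}2\binom gn2^n(-8)^{2k+1}\res_{y=0}\frac{(1-y)^{2k}}{(y(2-y))^{m+k+1}} .
\]
Substitute $x=y(2-y)$. The residue becomes half the coefficient of $x^{m+k}$ in $(1-x)^{k-1/2}$, which is
\[
\frac{(-1)^k}{2\cdot4^{m+k}}\cdot\frac{(2m)!\,(2k)!}{m!\,k!\,(m+k)!}.
\]
The signs cancel, and the powers of $2$ combine to $2^{2-g}$.
\end{proof}

\begin{example}
For $m\geq g$, the integral of $\xi_{\mathrm{NS}}$ is strictly positive, whereas the Jeffrey--Kirwan, Mochizuki and Joyce pairings of $\xi$ vanish. The first case is $g=m=3$, where $\int_{\cS^\st}a_{\mathrm{NS}}^3=5$.
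\end{example}

\end{document}
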